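\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=black]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\aa{\bm{a}}
\def\zz{\bm{z}}
\def\xx{\bm{x}}
\def\cc{\bm{c}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\Ovir{\mathcal{O}^{\mathrm{vir}}}
\def\ev{\mathrm{ev}}
\def\fix{\mathrm{fix}}
\def\mov{\mathrm{mov}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Pole Cancellation at Roots of Unity]{Pole Cancellation at Roots of Unity via Cyclic Covers of Quasimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi(\zz,\aa,q)$ denote the capping operator of a Nakajima variety, written in the basis of torus fixed points. Koroteev and Smirnov used the saddle point method to show that
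$$
\Psi(\zz,\aa,q)\,\Psi(\zz^p,\aa^p,q^{p^2})^{-1}
$$
is regular when $q$ is a primitive $p$-th root of unity. We give a short algebraic proof. Composing quasimaps with the cover $t\mapsto t^p$ shows that the Frobenius twist of a vertex function is again a vertex function, with a different descendant. The capping operator removes the poles of any such function. The argument also applies to non-isolated fixed points, where a factor independent of $\zz$ has to be placed between the two matrices. It yields the isospectrality theorem for every Nakajima variety.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Quantum Difference Equation}
Let $X$ be a Nakajima quiver variety. Let $T$ be a torus which acts on the quiver data, contains the dilation $\C^\times_\hbar$ of the cotangent directions, and has projective fixed locus $X^T$. The usual maximal torus is an example. We write $\aa$ for the equivariant parameters, $\zz$ for the K\"ahler parameters, and $\K=\C(\aa)$. Restriction to the fixed locus identifies the localized K-theory of $X$ with
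$$
\mathsf H=K(X^T)\otimes\K .
$$
Operators on $\mathsf H$ are written as matrices in a basis of $K(X^T)\otimes\mathbb Q$. When $X^T$ is finite, we use the basis of fixed points.

The capping operator $\Psi=1+O(\zz)$ counts quasimaps from $\PP^1$ to $X$ which are relative at $0$ and nonsingular at $\infty$. It is a power series in $\zz$ with coefficients in $\mathrm{End}(\mathsf H)(q)$. By \cite[\S8.1]{O} and \cite{OS}, it is the fundamental solution of the equations
\begin{equation}\label{qde}
\Psi(\zz q^{\cL},\aa,q)\,\cL=\mathbf M_{\cL}(\zz,\aa,q)\,\Psi(\zz,\aa,q),
\end{equation}
where $\cL$ runs over the tautological line bundles. The coefficients of $\mathbf M_\cL$ are Laurent polynomials in $q$.

\subsection{Eigenvalues at Roots of Unity}
Fix an integer $p\geq1$, not necessarily prime, and a primitive $p$-th root of unity $\zeta\in\C$. Put
$$
\cM_\cL(\zz,\aa)=\mathbf M_\cL(\zz,\aa,1),\qquad
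\cM_{\cL,\zeta}(\zz,\aa)=\mathbf M_{\cL^p}(\zz,\aa,\zeta).
$$
The first operator is quantum multiplication by $\cL$. The second is the product of $p$ consecutive shifts of $\mathbf M_\cL$, the difference analog of the $p$-curvature. We write $\zz^p$ and $\aa^p$ for the result of raising every parameter to the power $p$.\footnote{The operator $\Psi$ involves a square root of $\hbar$, and we take $-\hbar^{1/2}$ as the corresponding member of $\aa$. The sign matters only for even $p$. This is the convention under which the shifted variables $\zz_\#=\zz(-\hbar^{1/2})^{-\det P}$ go to $\zz_\#^p$, as they do in \cite[\S2.2]{KS}.}

\begin{Thm}[Koroteev--Smirnov \cite{KS}]\label{spec}
The operators $\cM_{\cL,\zeta}(\zz,\aa)$ and $\cM_\cL(\zz^p,\aa^p)$ are conjugate. In particular, they have the same eigenvalues.
\end{Thm}

In \cite[\S5]{KS} this statement is reduced modulo a prime, which recovers the description of the spectrum of the $p$-curvature due to Etingof and Varchenko \cite{EV}. Bai and Lee \cite{BL} have since identified $\cM_{\cL,\zeta}$ with a quantum Adams operation. Tarasov and Varchenko \cite{TV} construct eigenvectors of such operators as finite sums, and Koroteev \cite{K} proves related operator identities for complete flags.

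\subsection{The Intertwiner}
Theorem \ref{spec} follows from a cancellation of poles. We use the local coordinate $h$ at $q=\zeta$ given by
$$
q=\zeta e^{h/p},\qquad q^p=e^h .
$$
A power series in $\zz$ is called \emph{regular} if its coefficients contain no negative powers of $h$. Let $\psi^p$ be the Adams operation of $K(X^T)$, extended to $\mathsf H$ by linearity over $\K$.

\begin{Thm}\label{main}
\textup{(a)} If $X^T$ is finite, then $\Psi(\zz,\aa,q)\,\Psi(\zz^p,\aa^p,q^{p^2})^{-1}$ has no pole at $q=\zeta$.

\textup{(b)} For arbitrary $X$ there is an invertible class $\Gamma\in\mathsf H[[h]]$ such that
\begin{equation}\label{Fdef}
\mathsf F(\zz)=\Psi(\zz,\aa,q)\;\Gamma\psi^p\;\Psi(\zz^p,\aa^p,q^{p^2})^{-1}
\end{equation}
is regular. If $X^T$ is finite, then $\Gamma\psi^p=1$.
\end{Thm}

Part (a) is the main theorem of Koroteev and Smirnov \cite[Theorem 1.2]{KS}. The finiteness of $X^T$ is implicit there, since the columns of $\Psi$ are labelled by the fixed points. Part (b) removes this assumption. The example in Section \ref{example} shows that the factor $\Gamma\psi^p$ cannot be omitted in general.

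\subsection{Cyclic Covers and Descendants}
The proof in \cite{KS} writes the entries of $\Psi$ as Mellin--Barnes integrals with stable envelopes inserted. It finds their singular parts by steepest descent at the solutions of the Bethe equations, and controls $\Psi^{-1}$ through the glue matrix.

We use none of these tools, and never compute a singular part. The product of $\Psi$ with a descendant vertex function is known to have no poles. It is therefore enough to show that the substitution $(\zz,\aa,q)\mapsto(\zz^p,\aa^p,q^{p^2})$ turns a vertex function into another vertex function. This holds term by term in the localization formula: the twisted term of a fixed quasimap $f(t)$ equals the ordinary term of $f(t^p)$ with a suitable descendant (Proposition \ref{key}).

Several ingredients have precedents. Cyclic covers and Adams operations govern the poles at roots of unity in the work of Givental and Tonita on stable maps \cite{GT}. The Euler--Maclaurin formula is used in Lemma \ref{EM} much as in \cite{CG,GT}. For scalar series, cancellations of this kind are a property of the admissible series of Kontsevich and Soibelman \cite{KoS,GSWZ}. The closest relative of \eqref{Fdef} is Smirnov's $p$-adic intertwiner \cite{S}, which involves $q$-gamma functions of the polarization and of its Adams twist. The class $\Gamma$ is an analog of these functions and of the $p$-adic Gamma class of \cite{BPS}.

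\subsection{Example $X=T^*\PP^0$}
The whole argument is visible when $X$ is a point. After inverting $q$ and rescaling $z$, the vertex function with descendant $\tau(x)$ is
$$
V^{(\tau)}=\sum_{d\geq0}z^d\,v_d(\hbar,q)\,\tau(q^d),\qquad
v_d(\hbar,q)=\prod_{k=1}^{d}\frac{1-\hbar q^{k-1}}{1-q^k}.
$$
From $1-y^p=\prod_{j=0}^{p-1}(1-\zeta^jy)$ we get
$$
\frac{v_d(\hbar^p,q^{p^2})}{v_{pd}(\hbar,q)}=\prod_{k=0}^{d-1}b(q^{pk}),\qquad
b(x)=\prod_{j=1}^{p-1}\frac{(1-\zeta^j\hbar x)(1-q^jx)}{(1-q^j\hbar x)(1-\zeta^jq^px)}.
$$
The function $b$ equals $1$ at $q=\zeta$. For this reason the equation $\rho(q^px)=b(x)\rho(x)$, $\rho(1)=1$, has a solution in power series in $h$ and $x-1$. Thus
$$
V^{(1)}(z^p,\hbar^p,q^{p^2})=\sum_{p\,\mid\,d}z^d\,v_d(\hbar,q)\,\rho(q^d).
$$
The right side is the vertex function whose descendant equals $\rho$ near $x=1$ and vanishes near the other $p$-th roots of unity. Polynomials approximate this descendant to any order, so multiplication by $\Psi$ removes the poles.

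\section{Vertex Functions with Descendants}
We first recall the standard facts about vertex functions that we need. We then allow descendants given by formal power series.

\subsection{Capping}
Write $X=\mu^{-1}(0)/\!\!/G$, where $G=\prod_iGL(V_i)$ and $\mu$ is the moment map on the cotangent bundle of the space $R$ of framed quiver representations. Let $\xx=\{x_{i,k}\}$ be the Grothendieck roots of the $V_i$, and let $W$ be the Weyl group of $G$. A \emph{descendant} is an element of the ring
$$
\mathsf D=\K[q^{\pm1},\xx^{\pm1}]^W .
$$
Examples are the polarization $P=R-\mathrm{Lie}\,G$ and the class $\cT=P+\hbar^{-1}P^*$, which restricts to $TX$.

Let $\mathsf{QM}$ be the moduli space of quasimaps from $\PP^1$ to $X$ which are nonsingular at $0$, and let $\ev:\mathsf{QM}\to X$ be the evaluation at $0$. The torus $\C^\times_q$ acts on $T_0\PP^1$ with weight $q$. Evaluating a descendant $\tau$ on the fibers of the tautological bundles at $0$ and $\infty$ gives classes $\tau_0$ and $\tau_\infty$ on $\mathsf{QM}$. The vertex function is
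$$
V^{(\tau)}=\sum_d\zz^d\,\ev_*\big(\mathsf{QM}^d,\widehat{\mathcal O}^{\mathrm{vir}}\otimes\tau_\infty\big),\qquad
\widehat{\mathcal O}^{\mathrm{vir}}=\Ovir\otimes\Big(\frac{\mathcal K_{\mathrm{vir}}}{\ev^*\mathcal K_X}\,\frac{\det P_\infty}{\det P_0}\Big)^{1/2}.
$$
Here $\mathcal K_X$ is a constant character, included so that $V^{(\tau)}=\tau|_X+O(\zz)$. We use two known results.

\smallskip
\noindent\textbf{Capping} (\cite[\S7.4]{O}; see also \cite[\S2]{KPSZ}). For every $\tau\in\mathsf D$,
\begin{equation}\label{cap}
\Psi\,V^{(\tau)}\in\mathsf H[q^{\pm1}][[\zz]].
\end{equation}
Indeed, this product is the capped vertex, which is a pushforward along a proper map.

\smallskip
\noindent\textbf{Kirwan surjectivity} (\cite{MN}; see also \cite[\S2.1]{KPSZ}). The classes $\tau|_X$ with $\tau\in\mathbb Z[\xx^{\pm1}]^W$ span $\mathsf H$ over $\K$.

\subsection{Localization}\label{locsec}
A quasimap in $\mathsf{QM}$ fixed by $T\times\C_q^\times$ is constant on $\PP^1\setminus\{\infty\}$, with value in $X^T$. The order at $\infty$ of a constant section defines a $T$-invariant $\mathbb Z$-filtration of each $V_i$. The quiver maps preserve these filtrations, the framing spaces being placed in degree $0$. Conversely, the Rees construction recovers the quasimap from such data, also in families; compare \cite[\S7.2]{O}.

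Each connected component $Y$ of the fixed locus is therefore a closed subscheme of a flag bundle over $X^T$. In particular $Y$ is projective. There are finitely many components of each degree. On $Y$ the Grothendieck roots are
\begin{equation}\label{roots}
x_{i,k}=c_{i,k}\,e^{\xi_{i,k}}\ \text{ at }0,\qquad
x_{i,k}=c_{i,k}\,q^{d_{i,k}}e^{\xi_{i,k}}\ \text{ at }\infty .
\end{equation}
The monomials $\cc=\{c_{i,k}\}$ in $\aa$ are the weights of the tautological bundles along $\ev(Y)\subset X^T$. The integers $d_{i,k}$ are the indices at which the filtrations jump. The $e^{\xi_{i,k}}$ are nonequivariant line bundles provided by the splitting principle, so the $\xi_{i,k}$ are nilpotent.

The virtual tangent space of $\mathsf{QM}$ is $H^\bullet(\PP^1,\cT)$, which on $Y$ equals $\cT_0/(1-q^{-1})+\cT_\infty/(1-q)$. Set
\begin{equation}\label{NA}
N=T^{\mathrm{vir}}\mathsf{QM}-\ev^*TX=\frac{\cT_\infty-\cT_0}{1-q},\qquad
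A=\frac{P_\infty-P_0}{1-q},\qquad \delta=\rk A .
\end{equation}
Then $N=A-(q\hbar)^{-1}A^*$ and $\det P_\infty/\det P_0=q^{-\delta}$. Hence the square root in $\widehat{\mathcal O}^{\mathrm{vir}}$ restricts to
\begin{equation}\label{kappa}
\kappa=(q\hbar^{1/2})^{-\delta}(\det A)^{-1}.
\end{equation}
Split $N=N^{\fix}+N^{\mov}$ into its parts of trivial and nontrivial weight, so that $N^\fix=T^{\mathrm{vir}}Y-\ev^*TX^T$. For a class $E=\sum n_y\,y$ with roots $y$ and a scalar $s$, write $\Lambda(sE)=\prod(1-s^{-1}y^{-1})^{n_y}$. The virtual localization formula reads
\begin{equation}\label{loc}
V^{(\tau)}=\sum_YV_Y^{(\tau)},\qquad
V_Y^{(\tau)}=\zz^{\deg Y}\,\ev_*\Big(\Ovir_Y\otimes\frac{\kappa\,\tau_\infty}{\Lambda(N^\mov)}\Big),
\end{equation}
where from now on $\ev$ denotes the map $Y\to X^T$.

\subsection{Formal descendants}
Call $Y$ \emph{divisible} if $p$ divides all the $d_{i,k}$. Only finitely many collections of weights $\cc$ occur on $X^T$. A \emph{formal descendant} $\sigma$ assigns to each of them an element $\sigma_{\cc}$ of the completion of $\mathsf D$ at the point $(q,\xx)=(\zeta,\cc)$. Explicitly, $\sigma_{\cc}$ is a power series over $\K$ in
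$$
h\quad\text{and}\quad u_{i,k}=\log(x_{i,k}/c_{i,k}),
$$
invariant under the stabilizer of $\cc$ in $W$.

Substituting the Chern roots of the tautological bundles for the $u_{i,k}$ gives a class $\sigma|_{X^T}\in\mathsf H[[h]]$, whose pullback to $Y$ we denote by $\sigma_0$. On a divisible component, the substitution $u_{i,k}=\xi_{i,k}+h\,d_{i,k}/p$ defines $\sigma_\infty$, in agreement with \eqref{roots}. So $V_Y^{(\sigma)}$ is defined for divisible $Y$.

\begin{Lem}\label{approx}
For every formal descendant $\sigma$, the series $\Psi\sum_{Y\ \mathrm{divisible}}V_Y^{(\sigma)}$ is regular.
\end{Lem}

\begin{proof}
Fix a monomial $\zz^d$. Its coefficient in $\Psi V^{(\tau)}$ involves finitely many components $Y$ and finitely many coefficients of $\Psi$. Hence there is an $n$ such that changing the classes $\tau_\infty$ by multiples of $h^n$ does not affect the polar part of this coefficient.

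Let $\mathfrak m_Y\subset\mathsf D$ be the maximal ideal of the point $q=\zeta$, $x_{i,k}=c_{i,k}\zeta^{d_{i,k}}$. Since the $\xi_{i,k}$ are nilpotent, $\tau_\infty|_Y$ modulo $h^n$ depends only on $\tau$ modulo a power of $\mathfrak m_Y$. If $Y$ is divisible, the point in question is $(\zeta,\cc)$. If $Y$ is not divisible, one of its coordinates is a monomial in $\aa$ with coefficient $\zeta^{d_{i,k}}\neq1$. Thus a divisible and a non-divisible component never have the same ideal.

By the Chinese remainder theorem there is a $\tau\in\mathsf D$ such that, modulo $h^n$, we have $\tau_\infty\equiv\sigma_\infty$ on the divisible components involved and $\tau_\infty\equiv0$ on the others. The coefficient of $\zz^d$ in our series then has the same polar part as its coefficient in $\Psi V^{(\tau)}$. This polar part is zero by \eqref{cap}.
\end{proof}

\section{Frobenius Twist of Vertex Functions}
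Let a superscript $\phi$ denote the substitution $(\zz,\aa,q)\mapsto(\zz^p,\aa^p,q^{p^2})$. For a class $v$ on $X^T$ or on $Y$, put $\Fr v=\psi^p(v^\phi)$, where $\psi^p$ acts on the nonequivariant K-theory only. Let a tilde denote the substitution $q\mapsto q^p$. For every equivariant Grothendieck root $y$ we then have
\begin{equation}\label{Frroot}
\Fr y=\widetilde y^{\,p}.
\end{equation}
In this section we compare $\Fr V_Y^{(\tau)}$ with another term of the sum \eqref{loc}.

\subsection{The cyclic cover}
\begin{Lem}\label{cover}
The map $f(t)\mapsto f(t^p)$ sends each component $Y$ isomorphically onto a divisible component $Y'$, and every divisible component arises exactly once. This isomorphism commutes with $\ev$ and identifies $\Ovir_Y$ with $\Ovir_{Y'}$. Marking the classes on $Y'$ by a prime, we have $\deg Y'=p\deg Y$ and
\begin{equation}\label{pull}
N'=(1+q+\dots+q^{p-1})\widetilde N,\qquad A'=(1+q+\dots+q^{p-1})\widetilde A .
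\end{equation}
\end{Lem}

\begin{proof}
In the description of Section \ref{locsec}, the map keeps the point of $X^T$ and the flags, and multiplies the indices $d_{i,k}$ by $p$. The equations imposed on the flags depend only on the relative order of the numbers $d_{i,k}$ and $0$. So $Y$ and $Y'$ are the same subscheme of the same flag bundle, and dividing the indices by $p$ gives the inverse map. The degree is linear in the $d_{i,k}$. Formula \eqref{pull} follows from \eqref{NA}, since $\cT'_\infty=\widetilde\cT_\infty$ and $P'_\infty=\widetilde P_\infty$.

All exponents of $q$ in $\widetilde N$ are multiples of $p$, so $q^j\widetilde N$ has no fixed part for $0<j<p$. Hence $N'^{\,\fix}=N^\fix$, that is, $T^{\mathrm{vir}}Y'=T^{\mathrm{vir}}Y$ in K-theory. The virtual structure sheaf of a quasi-projective scheme depends only on the scheme and on this class \cite[Theorem 4.2]{Th}.
\end{proof}

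The next statement is the Adams--Riemann--Roch formula for $\ev$. It is trivial when $Y$ is a reduced point with $N^\fix=0$.

\begin{Lem}\label{ARR}
For a class $\alpha$ in the rational K-theory of vector bundles on $Y$,
$$
\psi^p\,\ev_*(\Ovir_Y\otimes\alpha)=\ev_*\Big(\Ovir_Y\otimes\frac{\psi^p\alpha}{\prod_{j=1}^{p-1}\Lambda(\zeta^jN^\fix)}\Big).
$$
\end{Lem}

\begin{proof}
Since $Y$ is projective and $X^T$ is smooth, the virtual Riemann--Roch theorem \cite[\S3]{FG} gives
$$
\mathrm{ch}\,\ev_*(\Ovir_Y\otimes\alpha)=\ev_*\big(\mathrm{ch}(\alpha)\,\mathrm{td}(N^\fix)\cap[Y]^{\mathrm{vir}}\big).
$$
The operation $\psi^p$ multiplies classes of codimension $k$ by $p^k$, and $\ev_*(\,\cdot\cap[Y]^{\mathrm{vir}})$ lowers codimension by $\rk N^\fix$. So applying $\psi^p$ replaces $\alpha$ by $\psi^p\alpha$, and replaces each factor $\xi/(1-e^{-\xi})$ of the Todd class by
$$
\frac1p\cdot\frac{p\,\xi}{1-e^{-p\xi}}=\frac{\xi}{1-e^{-\xi}}\,\prod_{j=1}^{p-1}\frac1{1-\zeta^{-j}e^{-\xi}}.\qedhere
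$$
\end{proof}

\subsection{A scalar difference equation}
The denominators of the two terms to be compared will differ by a product of values of the function
$$
g(y)=\prod_{j=1}^{p-1}\frac{1-q^{-j}y^{-1}}{1-\zeta^{-j}y^{-1}} .
$$

\begin{Lem}\label{EM}
For each monomial $c$ in $\aa$ there is an invertible power series $r(y)$ in $h$ and $u=\log(y/c)$ such that $g(y)=r(y)/r(q^py)$.
\end{Lem}

\begin{proof}
Since $\zeta$ is primitive, $\zeta^jc\neq1$ for $0<j<p$. Thus $g$ is a power series in $h$ and $u$. It equals $1$ at $h=0$, so $h^{-1}\log g\in\K[[h,u]]$. The shift $y\mapsto q^py$ is the operator $e^{h\partial_u}$, and we may take
$$
\log r=\frac{h\partial_u}{1-e^{h\partial_u}}\int_0^u\frac{\log g}{h}\,du .
$$
The operator in front of the integral is a power series in $h\partial_u$. The right side is therefore an element of $\K[[h,u]]$ without constant term, and it can be exponentiated.
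\end{proof}

We extend $r$ multiplicatively to sums and differences of roots, using for each root the series centered at its $T$-weight. In particular, expanding the monomials of $\cT$ at $\xx=\cc$ gives an invertible formal descendant $r(\cT)$.

\subsection{The twist is a descendant}
Define an invertible formal descendant $\rho$ and a class $\Gamma\in\mathsf H[[h]]$ by
\begin{equation}\label{rho}
\rho_{\cc}=\Big(\frac{\det P(\xx)}{\det P(\cc)}\Big)^{\frac{p-1}2}\,\frac{r(\cT(\xx))}{r(\cT(\cc))},\qquad
\Gamma=\rho|_{X^T}.
\end{equation}
The first factor of $\rho_{\cc}$ is the exponential of a linear form in the $u_{i,k}$. Note that $\Gamma=1$ at every isolated fixed point.

\begin{Prop}\label{key}
Let $\tau\in\mathbb Z[\xx^{\pm1}]^W$ and $\sigma=\rho\cdot\tau(\xx^p)$. Then for every component $Y$,
$$
\Gamma\cdot\Fr V_Y^{(\tau)}=V_{Y'}^{(\sigma)} .
$$
\end{Prop}

\begin{proof}
Identify $Y'$ with $Y$ by Lemma \ref{cover}. By \eqref{Frroot},
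$$
\Fr\tau_\infty=\tau(\xx^p)'_\infty,\qquad
\Fr\Lambda(N^\mov)=\prod_{j=0}^{p-1}\Lambda(\zeta^j\widetilde N^\mov).
$$
Lemma \ref{ARR} supplies the factors with $j\neq0$ for the fixed part of $N$. Therefore
$$
\Fr V_Y^{(\tau)}=\zz^{p\deg Y}\,\ev_*\Big(\Ovir_Y\otimes
\frac{\Fr\kappa\cdot\Fr\tau_\infty}{\Lambda(\widetilde N^\mov)\prod_{j=1}^{p-1}\Lambda(\zeta^j\widetilde N)}\Big).
$$
On the other hand, \eqref{pull} gives
$$
V_{Y'}^{(\sigma)}=\zz^{p\deg Y}\,\ev_*\Big(\Ovir_Y\otimes
\frac{\rho'_\infty\,\kappa'\cdot\Fr\tau_\infty}{\Lambda(\widetilde N^\mov)\prod_{j=1}^{p-1}\Lambda(q^j\widetilde N)}\Big).
$$
Since $\ev^*\Gamma=\rho_0$, by the projection formula it suffices to prove that
\begin{equation}\label{ratio}
\frac{\Fr\kappa}{\kappa'}\cdot\prod_{j=1}^{p-1}\frac{\Lambda(q^j\widetilde N)}{\Lambda(\zeta^j\widetilde N)}=\frac{\rho'_\infty}{\rho_0}.
\end{equation}

The product over $j$ is the product of $g(y)$ over the roots $y$ of $\widetilde N$. By \eqref{NA} we have $(1-q^p)\widetilde N=\cT'_\infty-\cT_0$. So by Lemma \ref{EM} this product telescopes to
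$$
\frac{r(\widetilde N)}{r(q^p\widetilde N)}=\frac{r(\cT'_\infty)}{r(\cT_0)} .
$$

For the remaining factor we use \eqref{kappa}, \eqref{pull} and the rule $-\hbar^{1/2}\mapsto(-\hbar^{1/2})^p$:
$$
\Fr\kappa=\big((-1)^{p-1}q^{p^2}\hbar^{p/2}\big)^{-\delta}(\det\widetilde A)^{-p},\qquad
\kappa'=\big(q^{p+\binom p2}\hbar^{p/2}\big)^{-\delta}(\det\widetilde A)^{-p}.
$$
As $\zeta^{\binom p2}=(-1)^{p-1}$ and $\det P'_\infty/\det P_0=e^{-\delta h}$, we obtain
$$
\frac{\Fr\kappa}{\kappa'}=\Big((-1)^{p-1}q^{\binom p2}\Big)^{-\delta}=e^{-\frac{p-1}2\delta h}
=\Big(\frac{\det P'_\infty}{\det P_0}\Big)^{\frac{p-1}2}.
$$
In view of \eqref{rho}, these two computations give \eqref{ratio}.
\end{proof}

\begin{Rem}
Some authors use a different integral power of $q^{\delta}$ in \eqref{kappa}; see for instance \cite{KPSZ}. This changes only the exponent $\frac{p-1}2$ in \eqref{rho}.
\end{Rem}

\section{Fundamental Solutions at Roots of Unity}

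\subsection{Frobenius matrix}
\begin{proof}[Proof of Theorem \ref{main}]
By Kirwan surjectivity we can choose $\tau_1,\dots,\tau_n\in\mathbb Z[\xx^{\pm1}]^W$ which restrict to a basis of $\mathsf H$. Let $\mathbf V$ be the matrix with columns $V^{(\tau_i)}$, and let $\mathbf U=\Psi\mathbf V$. The constant term of $\mathbf U$ is invertible and independent of $q$. By \eqref{cap}, the coefficients of $\mathbf U^{-1}$ are then Laurent polynomials in $q$, so $(\mathbf U^\phi)^{-1}$ is regular. We have
$$
\mathsf F=\Psi\,\Gamma\psi^p\,(\Psi^\phi)^{-1}=\big(\Psi\,\Gamma\psi^p\,\mathbf V^\phi\big)\,(\mathbf U^\phi)^{-1}.
$$
By Proposition \ref{key} and Lemma \ref{cover}, the $i$-th column of the first factor is
$$
\Psi\,\Gamma\,\Fr V^{(\tau_i)}=\Psi\sum_{Y\ \mathrm{divisible}}V_Y^{(\sigma_i)},\qquad\sigma_i=\rho\cdot\tau_i(\xx^p).
$$
It is regular by Lemma \ref{approx}. If $X^T$ is finite, then $\Gamma=1$ and $\psi^p=1$, which gives (a).
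\end{proof}

\begin{Rem}
The proof is unchanged if each $\rho_{\cc}$ is multiplied by an element of $\K^\times$. When $X^T$ is finite, Kirwan surjectivity shows that distinct fixed points have distinct weights $\cc$. We may then replace $\Gamma$ by any invertible diagonal matrix over $\K$. Hence (a) also holds for $B\Psi D$, where $B,D\in GL_n(\K)$ and $D$ is diagonal. In particular, the fixed point basis may be rescaled, and the rows may be written in the stable basis as in \cite[\S4.1]{KS}.
\end{Rem}

\subsection{The isospectrality theorem}
The following deduction is that of \cite[\S4.3]{KS}, with the factor $\Gamma\psi^p$ carried along.

\begin{proof}[Proof of Theorem \ref{spec}]
Equation \eqref{qde} for $\cL^p$, and the image under $\phi$ of the same equation for $\cL$, read
$$
\Psi(\zz q^{p\cL})\,\cL^p=\mathbf M_{\cL^p}\,\Psi(\zz),\qquad
\Psi^\phi(\zz q^{p\cL})\,\cL^\phi=\mathbf M_\cL^\phi\,\Psi^\phi(\zz).
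$$
The operation $\psi^p$ is a ring homomorphism and $\Fr\cL=\cL^p$, so $\Gamma\psi^p\,\cL^\phi=\cL^p\,\Gamma\psi^p$ as operators. It follows that
$$
\mathsf F(\zz q^{p\cL})\,\mathbf M_\cL^\phi=\mathbf M_{\cL^p}\,\mathsf F(\zz).
$$
By Theorem \ref{main} we may set $h=0$. The shift of $\zz$ disappears, and $\mathsf F_0=\mathsf F|_{h=0}$ satisfies
$$
\mathsf F_0\,\cM_\cL(\zz^p,\aa^p)=\cM_{\cL,\zeta}(\zz,\aa)\,\mathsf F_0 .
$$
The series $\mathsf F_0$ is invertible, because its constant term $\Gamma|_{h=0}\,\psi^p$ is invertible.
\end{proof}

\subsection{Example}\label{example}
We check that the factor $\Gamma\psi^p$ is needed when the fixed points are not isolated. Let $p>1$, $X=T^*\PP^1$ and $T=\C^\times_\hbar$. Then $X^T=\PP^1$, and the tautological line bundle is $x=1+\varepsilon$ with $\varepsilon^2=0$. Formula \eqref{loc} becomes
$$
V^{(\tau)}=\sum_{d\geq0}\Big(\frac z{q^2\hbar}\Big)^d\,\tau(xq^{-d})\prod_{k=1}^d\Big(\frac{1-\hbar xq^{1-k}}{1-xq^{-k}}\Big)^2 .
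$$
The terms with $d<p$ are regular. Hence so are the coefficients of $z^d$ in $\Psi=\mathbf U\mathbf V^{-1}$ for $d<p$.

Put $V=V^{(1)}$. If $\Psi(\Psi^\phi)^{-1}$ were regular, then by \eqref{cap} so would be $\Psi(V-V^\phi)$. The coefficients of $z^p$ in $V$ and $V^\phi$ would then have equal polar parts. However, their leading terms are
$$
\frac{2(1-\hbar^p)^2}{\hbar^p}\cdot\frac{\varepsilon}{p^2h^3}
\qquad\text{and}\qquad
\frac{2(1-\hbar^p)^2}{\hbar^p}\cdot\frac{\varepsilon}{p^3h^3},
$$
respectively. The missing factor $p$ is supplied by $\psi^p\varepsilon=p\,\varepsilon$.

The same failure occurs for a maximal torus. Let $X$ be the minimal resolution of the $D_4$ singularity, whose central curve is fixed pointwise, and set the three outer K\"ahler parameters to zero. Over the central curve only one Grothendieck root acquires a power of $q$, and $\cT=2x+2\hbar^{-1}x^{-1}$ up to constant terms, with $x=\mathcal O(1)$. The restriction of $V^{(1)}$ to this curve is therefore the series above, with $z$ multiplied by a power of $q$.

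\end{document}
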